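\documentclass[prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Exact phase diagram of a graph model for emergent manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph model of Chen and Plotkin, in which simulations suggest that a surface emerges through a first-order transition, is solved rigorously at the leading order $N\ln N$ in the number of vertices. The solution holds for every mean valency strictly between $6$ and $20/3$, which includes the simulated value $6.2$. There are four first-order transitions at this order, located at $\beta/\ln N=1/8$, $1/6$, $7/36$ and $1/4$, and the energy and super-extensive entropy of all five phases are obtained in closed form. Beyond the last transition, a typical graph is a triangulated surface at all but a vanishing fraction of its vertices. At any fixed temperature almost every vertex neighborhood is instead a tree. Volumes grow exponentially with radius at all these temperatures, so that even the emergent surface has no finite fractal dimension. A repulsive Coulomb potential, previously proposed as a way to restore order, is shown to give graphs of scaling dimension one.
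\end{abstract}

\maketitle

\section{Introduction}

Ensembles of graphs make it possible to do statistical mechanics without a background space, and hence to ask whether space itself can be an ordered phase. Konopka, Markopoulou, Smolin and Severini posed this question in the ``quantum graphity'' models \cite{KMS06,KMS08}. Konopka \cite{Konopka} studied their thermodynamics, and Conrady \cite{Conrady} simulated a Hamiltonian designed to produce surfaces. Later proposals include the curvature action of Trugenberger \cite{Trugenberger} and the exponential random graphs of Akara-pipattana, Chotibut and Evnin \cite{ACE}.

In \cite{CP}, Chen and Plotkin introduced a Hamiltonian that makes no reference to dimension. It asks only for nearly constant valency and for symmetric vertex neighborhoods. Their simulations, with up to $2000$ vertices, showed a first-order transition to graphs that are nearly triangulations. The transition temperature fell with system size, which they attributed to super-extensive entropy, and the measured dimension rose with system size. To our knowledge the free energy of this model has not been calculated, and neither the transition nor the emergence of a surface has been proved.

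Exact results are available for some related ensembles. Aguirre L\'opez \emph{et al.}\ \cite{ABFC} solved a model of $2$-regular graphs with many short cycles. Benjamini and Ellis \cite{BE} counted graphs that are locally a lattice, and Budzinski and Louf \cite{BL} counted triangulations of high genus; in both cases the local geometry is imposed from the start. The work closest in method to ours is that of van der Hoorn, Lippner and Mossel \cite{HLM}, who settled a conjecture of Collet and Eckmann \cite{CE} on the $N\ln N$ entropy of regular graphs with many triangles. There the triangles condense into disjoint cliques. Their upper bound charges an entropy of $\frac12\ln N$ to each edge of a triangulated surface, whereas the correct value is $\frac13\ln N$, so it cannot locate a transition to a surface.

In this paper, after fixing notation and recalling the model, we prove an entropy bound that is sharp for surfaces and for the structures that compete with them. Matching constructions then give the free energy at order $N\ln N$ (Theorem~\ref{ThmFree}). It has four first-order transitions. We prove that a surface emerges for $\beta/\ln N>1/4$ (Theorem~\ref{ThmSurface}), and that its volume growth is exponential (Theorem~\ref{ThmGrowth}). Finally we determine the large-scale effect of the Coulomb potential proposed in \cite{CP} (Theorem~\ref{ThmCoulomb}). Two combinatorial lemmas are proved in the appendices.

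\section{Graph theory preliminaries}

All graphs are finite and simple. The \textbf{valency} of a vertex $v$ is $d_v$, and its \textbf{neighborhood} $G_v$ is the subgraph induced by its neighbors. Thus vertices of $G_v$ correspond to edges at $v$, and edges of $G_v$ to triangles at $v$. The \textbf{clique complex} is obtained by filling each complete subgraph with a simplex. It is a surface without boundary near $v$ when $G_v$ is a cycle.

A \textbf{leaf} is a vertex of valency one. A \textbf{cut vertex} of a connected graph is a vertex whose removal disconnects it. A connected graph with at least three vertices and no cut vertex is \textbf{2-connected}. The \textbf{blocks} of a graph are its bridges and its maximal 2-connected subgraphs.

The \textbf{eccentricity} of a vertex is its largest distance to another vertex. The \textbf{diameter} and \textbf{radius} are the largest and smallest eccentricities. For a connected graph $F$ we write
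\[
\Delta(F)=\operatorname{diam}(F)-\operatorname{rad}(F).
\]
For a tree, $\Delta=\lfloor\operatorname{diam}/2\rfloor$.

If $z$ is a cut vertex of $F$, the \textbf{depth} of a component of $F-z$ is the largest distance of its vertices from $z$. Let $\ell_1\ge\ell_2$ be the two largest depths. The diameter is at least $\ell_1+\ell_2$ and the radius is at most $\ell_1$, so
\begin{equation}
\Delta(F)\ge\ell_2.
\label{EqnCut}
\end{equation}
In particular, a graph with $\Delta=0$ has no cut vertex. We write $y_+=\max(y,0)$.

\section{The model}

We take the model with the couplings used in the simulations of \cite{CP}. Fix $0<x<1/3$ and put $X=\lfloor xN\rfloor$; the simulated value is $x=0.1$. Let $\Omega$ be the set of connected graphs on $N$ labeled vertices that have $3N+X$ edges, all valencies equal to $6$ or $7$, and all neighborhoods connected. Exactly $2X$ vertices have valency $7$. The Hamiltonian and partition function are
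\begin{equation}
H(G)=\sum_v\Delta(G_v),\qquad Z=\sum_{G\in\Omega}e^{-\beta H(G)}.
\end{equation}
Triangulations whose neighborhoods are cycles have zero energy. Many other neighborhoods also have $\Delta=0$, so energy alone does not single out surfaces.

An event holds \emph{with high probability} if its Gibbs probability tends to one as $N\to\infty$. We use the scales
\[
\eps=(\ln N)^{-1/3},\qquad L=\lceil2\eps^{-2}\rceil,\qquad \eta=N(\ln N)^{2/3},
\]
and take $N$ large enough that $\eps\le1/4$. Positive constants $c,c',C$, and constants in $O(\cdot)$, may depend on $x$ and on any other parameter declared to be fixed.

\section{Solution of the model}

\subsection{Encoding graphs}

Specifying an arbitrary edge costs about $\ln N$, whereas an edge that closes a short cycle costs much less. To exploit this, say that a set of edges of $G$ \emph{generates} every edge obtained by repeatedly adding edges of $G$ whose ends are linked by a path of at most $L$ edges already present. For edge sets $T$ and $S$, let $\sigma(T|S)$ be the least number of edges, called \emph{seeds}, that together with $S$ generate $T$. Write $\sigma(T)=\sigma(T|\emptyset)$ and $\sigma(G)=\sigma(E)$, where $E$ is the edge set of $G$. Define $\sigma^*(G)\le\sigma(G)$ in the same way with $2L+1$ in place of $L$.

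These are finite-size variants of Elek's combinatorial cost \cite{Elek}. The following encoding extends the one used for triangles in \cite{HLM}.

\begin{lemma}\label{LemCount}
At most $N!\,N^me^{O(\eta)}$ graphs in $\Omega$ have $\sigma^*(G)\le N+m$.
\end{lemma}

\begin{proof}
There are at most $N^{2i}/i!\le N^ie^N$ sets of $i$ seeds. Number the edges at each vertex by $1,\dots,d_v$, and record the two numbers of each seed. For each end of each other edge, record the number at the opposite end and the sequence of numbers along the path that generates the edge. There are $e^{O(LN)}=e^{O(\eta)}$ such records. The graph is recovered by repeatedly following any recorded path whose edges are already known. Now sum over $i\le N+m$ and use $N^N\le e^NN!$.
\end{proof}

\subsection{Entropy in the presence of defects}

We next bound $\sigma$ by a sum over vertices. For a set $A$ of triangles, let $e(A)$ and $v(A)$ be the numbers of edges and vertices that it covers. The following decomposition is proved in Appendix~\ref{AppCells}.

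\begin{lemma}\label{LemCells}
Let $G$ be any graph in which every edge lies in a triangle. There is a set $S$ of edges, and a partition of the triangles not contained in $S$ into sets called \emph{cells}, such that:
\begin{enumerate}
\item[(i)] each cell is a single triangle, or covers each of its edges at least twice;
\item[(ii)] $e(A)\ge3v(A)-6$ for each cell $A$;
\item[(iii)] $\sigma(G)\le|E|-(\tfrac23-\eps)|S|-\sum_A[e(A)-v(A)+1]$.
\end{enumerate}
\end{lemma}

Suppose also that all neighborhoods are connected. A cell $A$ through $v$ defines a subgraph of $G_v$, which we call a \emph{part}. Its $k_A$ vertices are the edges of $A$ at $v$, and its edges are the triangles of $A$ at $v$. By (i), a part is a single edge or has minimum valency at least two. Let $d_v^S$ be the number of edges of $S$ at $v$, and put
\begin{equation}
h_v=d_v^S-d_v+\sum_{A\ni v}(k_A-1),\qquad
j_v=\sum_{A\ni v}(k_A-2),\qquad
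g_v=-4h_v-j_v.
\end{equation}
By (ii), $e(A)-v(A)+1\ge\frac56e(A)-\frac12v(A)$, and the right side is the sum of $(5k_A-6)/12$ over the vertices of $A$. Hence (iii) gives
\begin{equation}
12\,\sigma(G)\le(4+12\eps)|E|+\sum_vg_v.
\label{EqnG}
\end{equation}

Form the incidence graph between the vertices of $G_v$ and the parts. If $d_v^S>0$, add one node incident to all $z$ with $vz\in S$. This graph is connected because $G_v$ is. Its cycle rank is $h_v$ if $d_v^S>0$, and $h_v+1$ otherwise. So either $h_v\ge0$ and $g_v\le0$, or else $h_v=-1$, $d^S_v=0$ and the incidence graph is a tree.

In the second case each cycle of $G_v$ lies in one part, so each part is a union of blocks. If there are $m$ parts, then $j_v=d_v-1-m$. In all cases, therefore,
\begin{equation}
g_v\le\gamma(G_v):=\bigl(5+\#\{\text{blocks of }G_v\}-d_v\bigr)_+\le4,
\label{EqnGamma}
\end{equation}
and $g_v=4$ only if $G_v$ is a tree.

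This bound is not yet sharp at a given energy, because the most favorable neighborhoods cannot occur at all vertices at once. We account for this by discharging, that is, by moving part of $g_v$ along edges.

\begin{lemma}\label{LemLocal}
Let $G\in\Omega$ and $1/2\le\mu\le2/3$. There are numbers $W_v$ with $\sum_vW_v=\sum_vg_v$ and
\[
W_v\le\begin{cases}
0,&\Delta(G_v)=0,\\
3,&\Delta(G_v)=1,\ d_v=6,\\
3-\mu,&\Delta(G_v)=1,\ d_v=7,\\
4+\mu,&\Delta(G_v)\ge2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\nu(vz)\ge1$ be the number of cells covering the edge $vz$, plus one if $vz\in S$. Call $z$ \emph{private} in $G_v$ if $\nu(vz)=1$. Let $\ell(v,z)$ count the two-vertex parts $\{z,w\}$ of $G_v$ in which $w$ is private; each such $w$ is a leaf of $G_v$. Define
\[
t(v,z)=\bigl(\min\{\ell(v,z)-1,\ \nu(vz)-2\}\bigr)_+ .
\]
This equals $(\ell(v,z)-1)_+$ unless $\ell(v,z)=\nu(vz)$. In that exceptional case $G_v$ is a star with center $z$, and $t(v,z)=d_v-3$. The amounts paid and received by $v$ are $P_v=\sum_zt(v,z)$ and $R_v=\sum_zt(z,v)$. We set
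\[
W_v=g_v+\mu(R_v-P_v),
\]
which preserves the sum. We now fix $v$ and drop it from the subscripts.

If there is at most one part, then $\nu\le2$ on all edges at $v$, so $R=0$. Also either $h\ge0$ or $g=6-d$. Thus $W\le0$.

Assume from now on that there are at least two parts. By connectedness, every part has a vertex that is not private. Call it an \emph{end part} if it has only one. That vertex is then a cut vertex of $G_v$. If there are $q$ end parts, there are at most $d^S+j+q$ private vertices. Since $\sum_z(\nu(vz)-2)=2h-d^S-j$, we get
\begin{equation}
R\le\sum_z(\nu(vz)-2)_+\le2h+q.
\label{EqnR}
\end{equation}
If $\Delta=0$, then $q=0$ by \eqref{EqnCut}. Hence $h\ge0$ and $W\le(2\mu-4)h\le0$.

In general $q-P\le3$. For the exceptional star, $q-P=2$. Otherwise $q-P$ counts the end parts with at least three vertices, together with the vertices $z$ with $\ell(v,z)>0$. Assign to each of the former two of its private vertices, and to each of the latter the pair consisting of $z$ and one of its private leaves. These pairs are disjoint and $d\le7$, which proves the claim. By \eqref{EqnR},
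\[
W\le-4h+\mu(2h+3).
\]
For $h\ge0$ this is at most $3\mu\le3-\mu$. For $h=-1$ it is $4+\mu$.

It remains to treat $h=-1$ and $\Delta=1$. Here $R=0$. Indeed, if $t(z,v)>0$, there are one-triangle cells $zvw_1$ and $zvw_2$ such that $zw_i$ lies in no other triangle. Since $G_{w_i}$ is connected, $vw_i$ lies in a second triangle. So $zw_1$ and $zw_2$ are bridges of $G_v$, and neither $w_i$ is a leaf. Then \eqref{EqnCut} gives $\Delta\ge2$, a contradiction. Thus $W=4-j-\mu P$. Since $d^S=0$, every leaf of $G_v$ is counted by $\ell$. There are three cases.

If $j\ge2$, then $W\le2\le3-\mu$.

If $j=0$, then $G_v$ is a tree of diameter $2$ or $3$, so $P\ge d-4$. This gives $W\le4-2\mu\le3$ for $d=6$, and $W\le4-3\mu\le3-\mu$ for $d=7$.

If $j=1$, then $G_v$ is a triangle with trees attached, and $W=3-\mu P$. We need $P\ge1$ when $d=7$, that is, two leaves with a common neighbor. If the four vertices off the triangle are all adjacent to it, two share a neighbor. Otherwise a path $z,y,y'$ leaves the triangle at $z$. Applying \eqref{EqnCut} at $z$ and at $y$ shows that the three off-triangle vertices other than $y$ are leaves attached to $z$ or $y$. Again two share a neighbor.
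\end{proof}

\subsection{Constructing graphs}

We now build graphs that saturate these bounds. A \emph{port} is an ordered edge $(p,p')$. To \emph{join} ports $(p,p')$ and $(q,q')$, add the edges $pq$, $p'q$ and $pq'$. This inserts a band of two triangles. If no other triangle is created, $G_p$ gains a path of two edges attached at $p'$, and $G_{p'}$ gains a leaf attached at $p$. The same holds at the other port.

We use four kinds of pieces, with indices taken modulo $3$:
\begin{itemize}
\item a \emph{tetrahedron} $a,a',c,c'$ with ports $(a,a')$, $(a',a)$, $(c,c')$, $(c',c)$;
\item a \emph{triangle} $w_1,w_2,w_3$ with ports $(w_i,w_{i+1})$;
\item a \emph{sun}, consisting of a 3-cycle $v_1,v_2,v_3$ and vertices $a_i$ adjacent to $v_i$ and $v_{i+1}$, with ports $(a_i,v_i)$;
\item a \emph{fork}, consisting of a 3-cycle $a,v,v'$ with the ports $(v,a)$ and $(v',a)$, each taken twice.
\end{itemize}
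From these we form four patterns. Their neighborhoods follow from the rule above. A \emph{spider} is a tree made of paths, its legs, that issue from one vertex.

\emph{Pattern $B_1$.} Take one tetrahedron and pair its ports. Each neighborhood becomes a 3-cycle with a leaf and a two-edge path attached at the same corner. It has $6$ vertices and $\Delta=1$.

\emph{Pattern $B_2$.} Take four triangles and three tetrahedra, and join each triangle to each tetrahedron. After joining $(w,w')$ to $(a,a')$, declare $(w,a)$ a new port. Pair the twelve new ports. Each $G_w$ is a spider with legs $1,2,3$, so $\Delta=2$. Each tetrahedron vertex has the neighborhood of $B_1$ with an extra leaf at the middle of the path, so $\Delta=1$. All valencies are $7$.

\emph{Pattern $B_3$.} Take one sun and one triangle, and join their ports one to one. After joining $(a_i,v_i)$ to $(w,w')$, declare $(v_i,a_i)$ and $(w,a_i)$ new ports. Pair the six new ports. The neighborhoods of the $v_i$ and $w_i$ are spiders with legs $1,2,3$. Each $G_{a_i}$ is an edge with two leaves at each end, with $6$ vertices and $\Delta=1$.

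\emph{Pattern $B_4$.} Take one fork and pair its ports. Then $G_v$ and $G_{v'}$ are spiders with legs $1,2,2$, so $\Delta=2$, and $G_a$ is an edge with two leaves at each end. All valencies are $6$.

Each pattern is realized by a simple graph with no unintended triangles, as follows. Treat the pairs of ports in turn, leaving the new ports to the end. For each pair, take four disjoint copies of the graph built so far, numbered modulo $4$. Join the copies of the first port in graph $i$ one to one to the copies of the second port in graph $i+1$. A new triangle must lie in two consecutive graphs and use two new edges with a common end. The copies of a port are disjoint, so these edges belong to one join, and the triangle is an intended one.

We let $B_i$ also denote a component of the final graph. Since the pattern is connected, $B_i$ contains equally many copies of each of its pieces. The pieces have contractible clique complexes, and each join attaches a band by two opposite sides. The clique complex of $B_i$ is therefore homotopy equivalent to a graph, and its Euler characteristic $\chi$ is the number of pieces minus the number of joins.

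Finally, let $B_0$ be the graph of Klein's triangulation of the orientable surface of genus $3$. It has $24$ vertices, valency $7$, and exactly two triangles on each edge \cite{BCN}, so its neighborhoods are 7-cycles. Per copy of the pattern, we have:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
\hline
&$B_0$&$B_1$&$B_2$&$B_3$&$B_4$\\
\hline
Vertices&24&4&24&9&3\\
Vertices of valency 7&24&0&24&6&0\\
Energy&0&4&36&15&5\\
$-\chi$&4&1&11&4&1\\
\hline
\end{tabular}
\end{center}
We also use the \emph{tube} on $\mathbb Z_M$, $M\ge13$, in which $i$ is adjacent to $i\pm1$, $i\pm3$ and $i\pm4$. Its neighborhoods are 6-cycles. Adding a \emph{chord} $\{i,i+2\}$ keeps all neighborhoods connected, since its ends have a common neighbor.

Table~\ref{TabPhases} lists five mixtures of these graphs. In each, a fraction $2x$ of the vertices have valency $7$. The entries $u_i$ and $s_i$ are the energy and the value of $-\chi$ per vertex.

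\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
\hline
Phase $i$&Fractions of vertices&$u_i$&$s_i$&Range of $b=\beta/\ln N$\\
\hline
0&$1-2x$ in the tube, $2x$ in $B_0$&$0$&$x/3$&$b>1/4$\\
1&$1-2x$ in $B_1$, $2x$ in $B_0$&$1-2x$&$1/4-x/6$&$7/36<b<1/4$\\
2&$1-2x$ in $B_1$, $2x$ in $B_2$&$1+x$&$1/4+5x/12$&$1/6<b<7/36$\\
3&$1-3x$ in $B_1$, $3x$ in $B_3$&$1+2x$&$1/4+7x/12$&$1/8<b<1/6$\\
4&$1-3x$ in $B_4$, $3x$ in $B_3$&$5/3$&$(1+x)/3$&$0<b<1/8$\\
\hline
\end{tabular}
\caption{\label{TabPhases}The five phases. Phase $i$ has energy $u_iN$ and entropy $\ln N!+s_iN\ln N$ to leading order. The last column is derived in Theorem~\ref{ThmFree}.}
\end{table}

\begin{lemma}\label{LemLower}
For each $i$, at least $N!\,N^{s_iN}e^{-O(N)}$ graphs in $\Omega$ have $H=u_iN+O(1)$.
\end{lemma}

\begin{proof}
Let $B$ be one of $B_0,\dots,B_4$. A subgroup of index $n$ in the fundamental group of its clique complex gives a connected $n$-fold cover with the same neighborhoods. For large $n$ there are at least $(n!)^{-\chi}$ such subgroups. For a free group of rank $1-\chi$, this follows by letting the first generator act as a fixed $n$-cycle and the others arbitrarily. For a closed orientable surface of genus at least two, the number is $(2+o(1))n(n!)^{-\chi}$ \cite{MP}. A subgroup is determined by the covering graph, its map to $B$ and a base vertex. So there are at least $n^{-\chi n}e^{-O(n)}$ non-isomorphic covering graphs.

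Let $K$ be a large constant. For each $B$ that occurs with fraction $f$ in row $i$, choose a cover with $f(N-K)+O(1)$ vertices. Put the remaining $M\ge K-O(1)$ vertices in a tube. Until $K$ is chosen, the $O(1)$ terms are independent of it. We connect these graphs after making two free ports on each cover and equally many in total on the tube.

On a cover of $B_1,\dots,B_4$, undo one lift of one of the joins made last. Neighborhoods stay connected, and each resulting component contains a freed port.

On a cover of $B_0$, take a vertex $p$ with neighbors $q_0,\dots,q_6$ in cyclic order. The neighbors of $q_5$ are $p,q_4,y_1,y_2,y_3,y_4,q_6$, and no $y_k$ is adjacent to $p$. Delete $pq_1$, $pq_2$ and $q_5y_2$. Every affected neighborhood becomes a path, and the port $(p,q_5)$ has valencies $(5,6)$. Do this at two distant places.

On the tube, delete an edge $pq$. This gives two disjoint ports $(p,p')$ and $(q,q')$ with valencies $(5,6)$, and neighborhoods stay connected. Do this once for each cover, at well separated places.

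Now join the ports on the covers to those on the tube. The result is connected, has connected neighborhoods, and has valencies $6$ and $7$. It falls short of $3N+X$ edges by $xK+O(1)$. The tube has room for $M/2-O(1)$ disjoint chords away from its ports, so for $K$ large the shortfall can be made up exactly.

Only $O(1)$ edges have been changed. Hence $H=u_iN+O(1)$, and each isomorphism class arises from at most $N^{O(1)}$ choices of covering graphs. A connected graph of valency at most $7$ has at most $N7^N$ automorphisms, so each class has at least $N!\,e^{-O(N)}$ labelings.
\end{proof}

\subsection{Phase transitions}

The upper and lower bounds can now be compared.

\begin{theorem}\label{ThmFree}
Fix $0<x<1/3$. Uniformly for $0\le\beta\le N$,
\begin{equation}
\ln\frac{Z}{N!}=N\max_{0\le i\le4}\bigl(s_i\ln N-\beta u_i\bigr)+O\bigl(N(\ln N)^{2/3}\bigr).
\label{EqnFree}
\end{equation}
If $\beta=b\ln N$, with $b$ fixed in the range of phase $i$ in Table~\ref{TabPhases}, then $H/N=u_i+O(\eps)$ with high probability. The limiting energy density therefore jumps at $b=1/8$, $1/6$, $7/36$ and $1/4$.
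\end{theorem}

\begin{proof}
Lemma~\ref{LemLower} gives the lower bound. For the upper bound, Lemma~\ref{LemLocal} shows that $W_v-12b\,\Delta(G_v)\le\lambda_{d_v}$ in each of the following cases. In the last column we use $W_v=g_v\le4$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
\hline
$b$&$1/4$&$7/36$&$1/6$&$1/8$&$0$\\
\hline
$\mu$&$1/2$&$2/3$&$1/2$&$1/2$&$0$\\
$\lambda_6$&$0$&$2/3$&$1$&$3/2$&$4$\\
$\lambda_7$&$0$&$0$&$1/2$&$3/2$&$4$\\
\hline
\end{tabular}
\end{center}
With $u=H/N$ and $|E|=3N+X$, Eq.~\eqref{EqnG} gives
\begin{equation}
\frac{\sigma(G)}N-1\le bu+\frac x3+\frac{(1-2x)\lambda_6+2x\lambda_7}{12}+O(\eps).
\label{EqnLines}
\end{equation}
Substitution shows that the first four lines pass through $(u_i,s_i)$ and $(u_{i+1},s_{i+1})$ for $i=0,1,2,3$ respectively, and that the last is the constant $s_4$. Their minimum $s(u)$ is thus the concave broken line through the five points, continued horizontally beyond $u_4$.

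By Lemma~\ref{LemCount}, the graphs of energy $uN$ contribute at most
\[
N!\exp\{N[s(u)\ln N-\beta u]+O(\eta)\}
\]
to $Z$. There are $O(N)$ energy levels, and the bracket is maximal at one of the $u_i$. This proves \eqref{EqnFree}. If $b$ lies in the range of phase $i$, then $s(u)-bu\le s_i-bu_i-c|u-u_i|$. Comparison with the lower bound excludes $|u-u_i|>C\eps$ for $C$ large.
\end{proof}

For $x=0.1$, the energy density on cooling takes the values $5/3$, $1.2$, $1.1$, $0.8$ and $0$. Setting $\beta=0$ gives
\begin{equation}
|\Omega|=N!\,N^{(1+x)N/3}e^{O(\eta)}.
\end{equation}
This proves the super-extensivity that was argued for in \cite{CP}, and fixes its coefficient.

\subsection{Geometric properties}

For fixed $0\le b<1/4$, the preceding proof shows that with high probability $H\ge(1-2x-o(1))N$. A positive fraction of the neighborhoods are then not cycles. For $b>1/4$ the energy density vanishes, but we must still exclude defects of zero energy. They are suppressed by entropy, as the next lemma shows. Its proof is in Appendix~\ref{AppSurface}.

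\begin{lemma}\label{LemStable}
Let $D$ be the number of vertices of $G\in\Omega$ whose neighborhood is not a cycle. Then
\[
\sigma^*(G)\le N+X/3+CH-cD+O(\eps N).
\]
\end{lemma}

\begin{theorem}\label{ThmSurface}
Fix $b>1/4$. For $b\ln N\le\beta\le N$, with high probability all but $O(\eps N)$ neighborhoods are cycles. For fixed $\beta\ge0$, with high probability all but $O(\eps N)$ neighborhoods are trees.
\end{theorem}

\begin{proof}
The first case of \eqref{EqnLines} reads $\sigma^*\le N+X/3+H/4+O(\eps N)$. Average it with Lemma~\ref{LemStable}, giving the latter a sufficiently small weight. This yields
\[
\sigma^*\le N+X/3+bH-c'D+O(\eps N).
\]
By Lemma~\ref{LemCount}, the graphs with given $H$ and $D$ have total weight at most $N!\,N^{X/3-c'D}e^{O(\eta)}$. By Lemma~\ref{LemLower}, $Z\ge N!\,N^{X/3}e^{-O(N)}$. Summing over $H$ and over $D>C\eps N$ proves the first statement.

For fixed $\beta$ we have $Z\ge N!\,N^{s_4N}e^{-O(N)}$, so Lemma~\ref{LemCount} gives $\sigma^*\ge(1+s_4)N-O(\eps N)$ with high probability. By \eqref{EqnG}, $\sum_v(4-g_v)=O(\eps N)$. Each term is nonnegative, and is at least one unless $G_v$ is a tree.
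\end{proof}

Let $N_r(v)$ be the number of vertices within distance $r$ of $v$. The fractal dimension estimated from $N_r$ in \cite{CP} did not settle as $N$ increased. In fact no power law can hold in the bulk limit.

\begin{theorem}\label{ThmGrowth}
For each fixed $r\ge1$ and any $0\le\beta\le N$, with high probability
\[
\frac1N\sum_v\ln N_r(v)\ge\frac{xr}{21}-O(\eps).
\]
\end{theorem}

\begin{proof}
We use the random partition of Calinescu, Karloff and Rabani \cite{CKR}. Choose $\rho$ uniformly from $\{0,\dots,r-1\}$, order the vertices at random, and assign each vertex to the first vertex in its ball of radius $\rho$. Adjacent vertices $v,w$ are separated only if the first vertex in the union of their balls lies outside one of the two. That union lies in both balls of radius $\rho+1$. Given $\rho$, the probability of separation is therefore at most
\[
\sum_{y=v,w}\Bigl(1-\frac{N_\rho(y)}{N_{\rho+1}(y)}\Bigr)\le\sum_{y=v,w}\ln\frac{N_{\rho+1}(y)}{N_\rho(y)}.
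\]
Averaging over $\rho$, some partition cuts at most $(7/r)\sum_v\ln N_r(v)$ edges. Its classes have at most $8^r\le L$ vertices for $N$ large. The cut edges and a spanning forest of the uncut edges thus generate $G$, so $\sigma^*\le N+(7/r)\sum_v\ln N_r(v)$. On the other hand, Lemmas~\ref{LemCount} and \ref{LemLower} give $\sigma^*\ge N+X/3-O(\eps N)$ with high probability.
\end{proof}

\section{Effect of a Coulomb potential}

To obtain a transition at nonzero temperature, Chen and Plotkin added to $H$ the repulsion
\[
H_3=c_3\sum_{v\ne w,\ d_v=d_w=7}\frac1{\operatorname{dist}(v,w)},\qquad c_3>0,
\]
and observed extended, ramified graphs. A competition with the entropy shows how extended they must be.

\begin{theorem}\label{ThmCoulomb}
Fix $\beta>0$ and $c_3>0$. Under the Hamiltonian $H+H_3$, with high probability the mean distance between vertices satisfies $\bar d\ge cN/\ln N$. In particular $\ln N/\ln\bar d\to1$ in probability.
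\end{theorem}

\begin{proof}
The tube on $\mathbb Z_N$ with $X$ disjoint chords belongs to $\Omega$. Its distances are at least a quarter of those on the $N$-cycle, so its total energy is $O(N\ln N)$. Since also $\ln|\Omega|=O(N\ln N)$, with high probability $H_3\le CN\ln N$. There are $Q=2X(2X-1)$ terms in $H_3$. By the Cauchy--Schwarz inequality, the corresponding distances sum to at least $c_3Q^2/H_3\ge cN^3/\ln N$. Divide by $N^2$, and note that $\bar d\le N$.
\end{proof}

\section{Discussion}

We have obtained the free energy of the Chen--Plotkin model at order $N\ln N$, and confirmed its central claim: a surface does emerge, through a first-order transition. The inverse transition temperature grows as $\frac14\ln N$, rather than as the power of $N$ suggested by the finite-size fit in \cite{CP}. Equivalently, multiplying the coupling by $\ln N$ gives a model with transitions at the finite temperatures $8$, $6$, $36/7$ and $4$, all independent of $x$.

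The surface is selected in two steps. Energy removes neighborhoods with cut vertices. Among the graphs that remain, surfaces then have the largest entropy, because they turn the extra edges into handles most efficiently. Indeed, a closed orientable triangulation with $X$ extra edges has genus $1+X/6$, so the entropy $s_0N\ln N$ amounts to a factor $N^2$ per handle, as for unrestricted triangulations \cite{BL}. The same entropy forces exponential volume growth. The Coulomb term overcorrects this: at no fixed temperature does it give the distances of order $\sqrt N$ expected of a two-dimensional space.

These results are asymptotic. At $N\le2000$ the error term in \eqref{EqnFree} is not small, and we do not claim that the four transitions can be resolved at such sizes. We have also not excluded further transitions that affect only lower-order terms of $\ln Z$. Those terms remain to be determined, as does the phase diagram for $x\ge1/3$ and for the larger valencies proposed in \cite{CP} for three dimensions.

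\appendix

\section{\label{AppCells}The decomposition into cells}

We prove Lemma~\ref{LemCells}. Let $S$ be maximal under inclusion among edge sets with $\sigma(S)\le(\frac13+\eps)|S|$; the empty set is one such set. Below, all triangles considered are triangles not contained in $S$. For a set $U$ of them, let $n(U)$ be the number of its edges outside $S$, and let $\sigma(U|S)$ refer to its edge set. Maximality of $S$ gives
\begin{equation}
\sigma(U|S)>(\tfrac13+\eps)\,n(U)\qquad\text{for }U\ne\emptyset.
\label{EqnMax}
\end{equation}
In particular, each triangle has at least two edges outside $S$.

Let $\partial U$ be the set of edges covered an odd number of times by $U$. It has even valency at every vertex, so it is empty or has at least three edges.

Represent each triangle by the indicator vector, over $\mathbb F_2$, of its edges outside $S$, and let $\rk U$ be the dimension of the span. A \emph{circuit} is a minimal dependent set. We take as cells the components of this matroid: two distinct triangles are in the same cell when some circuit contains both. This defines a partition, and rank is additive over cells \cite{Oxley}.

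\emph{Step 1: small sets.} We claim that
\begin{equation}
\sigma(U|S)\le n(U)-\rk U\qquad\text{if }n(U)\le\eps^{-2}.
\label{EqnSmall}
\end{equation}
Extend a spanning forest of the edges of $U$ in $S$ to a spanning forest of all edges of $U$, using $f$ further edges. Since $v(U)\le2n(U)\le L$, these $f$ edges suffice as seeds. The fundamental cycles of edges in $S$ lie in $S$. So the cycle space, restricted to the edges outside $S$, has dimension at most $n(U)-f$. It contains the vectors of $U$, which proves \eqref{EqnSmall}.

\emph{Step 2: circuits.} Call a nonempty set of triangles \emph{closed} if it covers no edge outside $S$ exactly once. Let $P$ be a minimal closed set, and let $m_e$ be the number of times it covers the edge $e$. Summing over the edges of $P$, put
\[
\kappa=3|P|-2n(P)=\sum_{e\notin S}(m_e-2)+\sum_{e\in S}m_e\ge|\partial P|.
\]
Discard one triangle. By minimality, the others can be removed one at a time, each having an edge outside $S$ that lies in no other remaining triangle. In reverse order, these $|P|-1$ edges are generated by the rest. Hence
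\[
\sigma(P|S)\le n(P)-|P|+1=\tfrac13n(P)+1-\tfrac13\kappa.
\]
By \eqref{EqnMax}, $\kappa\le2$ and $n(P)<1/\eps$. Thus $\partial P=\emptyset$, and $P$ is dependent. Every circuit $Y$ is closed, so it contains such a $P$ and must equal it. Therefore every circuit has $\partial Y=\emptyset$ and $n(Y)<1/\eps$. This proves (i).

\emph{Step 3: cells.} We claim that each cell $A$ satisfies
\begin{equation}
\rk A\ge\tfrac23e(A)-1,\qquad n(A)<1/\eps.
\label{EqnCell}
\end{equation}
This is clear for a single triangle. It holds for a circuit by Step 2, since $3|Y|\ge2e(Y)$. We build a general cell from a circuit by a matroid ear decomposition \cite{CH}.

Suppose that a nonempty proper subset $A'$ of the cell satisfies \eqref{EqnCell}. Among circuits $Y$ that meet $A'$ and are not contained in it, choose one with $P=Y\setminus A'$ minimal. Adding a proper subset of $P$ to $A'$ creates no new circuit. Such a circuit would either contradict this choice or be a proper subset of $Y$. So adding $P$ raises the rank by $|P|-1$.

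The set $\partial P=\partial(Y\cap A')$ is nonempty, because $Y\cap A'$ is independent. It therefore consists of at least three edges of $A'$. Each of the $e'$ edges of $P$ not in $A'$ is covered at least twice by $P$. Hence $3|P|\ge2e'+3$, or $|P|-1\ge\frac23e'$, and the rank bound persists.

For $A''=A'\cup P$ we have $n(A'')<2/\eps\le\eps^{-2}$. So \eqref{EqnSmall} gives $\sigma(A''|S)\le\frac13n(A'')+1$, and \eqref{EqnMax} gives $n(A'')<1/\eps$. This proves \eqref{EqnCell} by induction.

The edges of a circuit form a connected graph, and hence so do those of a cell. Thus $\rk A\le e(A)-v(A)+1$, which with \eqref{EqnCell} gives (ii).

\emph{Step 4: ordering the cells.} Call an ordering of a family of cells \emph{good} if each cell has at most two edges in $S$ or in earlier cells. Those edges extend to a spanning tree of the cell, which generates the cell. If $U$ is the union of a family with a good ordering, it follows that
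\begin{equation}
\sigma(U|S)\le n(U)-\sum_A[e(A)-v(A)+1]\le n(U)-\rk U.
\label{EqnGood}
\end{equation}

Suppose that some family has no good ordering. Take a minimal one, with $m$ cells and union $U$. Each of its cells has at least three edges in $S$ or in its other cells, since otherwise that cell could be placed last. An edge outside $S$ shared by $k\ge2$ cells contributes $k-1\ge k/2$ to $\sum_Ae(A)-n(U)$. An edge of $S$ in $k$ cells contributes $k$. So $\sum_Ae(A)-n(U)\ge3m/2$, and \eqref{EqnCell} gives
\[
\rk U=\sum_A\rk A\ge\tfrac23n(U).
\]
Remove one cell $A_0$, apply \eqref{EqnGood} to the others, and take all remaining edges as seeds. This gives
\[
\sigma(U|S)\le n(U)-\rk U+\rk A_0\le\tfrac13n(U)+1/\eps.
\]
By \eqref{EqnMax}, $n(U)<\eps^{-2}$. But then \eqref{EqnSmall} gives $\sigma(U|S)\le\frac13n(U)$, contradicting \eqref{EqnMax}.

So the family of all cells has a good ordering. It covers every edge outside $S$. Adding $\sigma(S)\le(\frac13+\eps)|S|$ to the first bound in \eqref{EqnGood} proves (iii).

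\section{\label{AppSurface}Defects of zero energy}

We prove Lemma~\ref{LemStable}. Equations \eqref{EqnG} and \eqref{EqnGamma} give
\begin{equation}
12\,\sigma(G)\le(4+12\eps)|E|+\sum_v\gamma(G_v)
\label{EqnAny}
\end{equation}
for every graph whose neighborhoods are connected and have at least two vertices, whatever its valencies. For a 2-connected neighborhood, $\gamma=0$ if it has at least six vertices, and $\gamma=1$ if it has five. We shall apply \eqref{EqnAny} to a modification of $G$.

Call $v$ a \emph{site} if $G_v$ is not a cycle and $\Delta=0$ at all vertices within distance $3$ of $v$. Those vertices have 2-connected neighborhoods. Since valencies are bounded, we can choose $m\ge cD-CH$ sites at mutual distances greater than $8$. At each site, $G_v$ has a vertex $v'$ of valency $k\ge3$, so the edge $vv'$ lies in $k$ triangles. Call an edge of a neighborhood \emph{separating} if removing its two ends disconnects that neighborhood. We perform one of two operations at each site.

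\emph{Case 1: no separating edge occurs in the neighborhoods of $v$, $v'$ or their common neighbors.} Contract $vv'$. This removes $k+1$ edges. The neighborhood of each common neighbor has a nonseparating edge contracted. It stays 2-connected and has $\gamma\le1$. The neighborhoods of the other unmerged vertices can only gain edges.

The neighborhood of the merged vertex is spanned by the connected graphs $G_v-v'$ and $G_{v'}-v$, which overlap in the $k$ common neighbors. It is 2-connected. If a common neighbor is removed, both graphs stay connected by the case assumption, and they still overlap. If another vertex is removed, say $z$ from $G_v-v'$, every remaining component of that graph contains a common neighbor, because $G_v-z$ is connected.

The merged vertex has valency $d_v+d_{v'}-2-k$. This is always at least $5$, and at least $7$ when $k=3$. So $\sum\gamma$ rises by at most $3$ if $k=3$, and by at most $k+1$ if $k\ge4$. In either case $4|E|+\sum\gamma$ falls by at least $13$.

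\emph{Case 2: for one of these vertices $w$, the graph $G_w$ has a separating edge $aa'$.} We first show that some component of $G_w-\{a,a'\}$ has all its vertices adjacent to both $a$ and $a'$. Recall that all eccentricities in $G_w$ are equal, and note that $G_w$ is not complete.

If the eccentricities are at least $3$, take a vertex at distance $3$ from $a$. Its component contains it, two of its neighbors, and a neighbor of $a$, and these four vertices are distinct. So $d_w=7$, and the other component is a single vertex, necessarily adjacent to both $a$ and $a'$.

If the eccentricities equal $2$, vertices in different components have a common neighbor in $\{a,a'\}$. Hence every vertex is adjacent to $a$ or $a'$. As neither has eccentricity one, some vertex is adjacent only to $a$, and some vertex only to $a'$. These two lie in one component, and every vertex of any other component is adjacent to both.

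Take $z$ in a component of the kind just found, and delete the edge $wz$ from $G$. The common neighbors of $w$ and $z$ induce a graph $F$ consisting of the edge $aa'$ and possibly further vertices adjacent to both its ends. Thus $F$ stays connected when any one vertex is removed. Rerouting paths through $F$ shows that $G_w-z$ and $G_z-w$ are 2-connected, so each has $\gamma\le1$.

The only other neighborhoods that change are the $G_y$ with $y\in F$, which lose the edge $wz$. A cut vertex of $G_y-wz$ must separate $w$ from $z$, so it must be the only neighbor of $y$ in $F$. If $F$ has at least three vertices there is no such cut vertex, and $\sum\gamma$ rises by at most $2$.

If $F$ is the edge $aa'$, then $G_a-wz$ and $G_{a'}-wz$ have at most two blocks each, and so $\gamma\le1$. A total rise of $4$ would require $d_w=d_z=6$, and that $a'$ be a cut vertex of $G_a-wz$. These conditions are incompatible. If $d_w=d_z=6$, then $w$ and $z$ have six distinct neighbors outside the tetrahedron $\{w,z,a,a'\}$. The edge $aa'$ is separating in both $G_w$ and $G_z$, so by the argument above each of the six is adjacent to $a$ or $a'$. If $d_a=7$ or $d_{a'}=7$, the corresponding $\gamma$ is zero and we are done. Otherwise $a$ and $a'$ have only three outside neighbors each, and hence none in common. Then $a'$ has only the adjacent neighbors $w,z$ in $G_a$. By rerouting again, $G_a-a'$ is 2-connected, and it stays connected when $wz$ is deleted. So $a'$ is not a cut vertex. In all cases $\sum\gamma$ rises by at most $3$, and $4|E|+\sum\gamma$ falls by at least $1$.

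Each operation changes only the neighborhoods of vertices within distance $2$ of its site, so the operations do not interact. Let $G'$ be the result of all of them, and let $m_1$ be the number of contractions. Take one preimage of each seed of $G'$, together with the $m_1$ contracted edges. A path of length at most $L$ in $G'$ lifts to a path of length at most $2L+1$. Edges that were identified with others, or deleted, are recovered from paths of length two. Hence $\sigma^*(G)\le\sigma(G')+m_1$.

In the original graph $\sum_v\gamma(G_v)\le4H$. Applying \eqref{EqnAny} to $G'$, we obtain
\[
12\,\sigma^*(G)\le(4+12\eps)(3N+X)+4H-m.
\]
Since $m\ge cD-CH$, this proves Lemma~\ref{LemStable}.

\end{document}
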